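# Laumon 1-motives are Nori motives of curves with modulus, integrally and over every perfect field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivorra and Yamazaki proved that Laumon 1-isomotives over a number field form the universal abelian category of the de Rham cohomology of curves with modulus. They left open the cases of other base fields and of integral coefficients. We settle both. We also extend the theorem to perfect fields of characteristic $p$, without inverting $p$. The main step is an explicit formula that expresses every morphism between motives of curves with modulus in terms of pull-backs.

## 1. Introduction

Let $k$ be a perfect field. A *curve with modulus* is a triple $(X,Y,Z)$, where $X$ is a smooth proper $k$-curve, not necessarily connected, and $Y,Z$ are effective divisors with disjoint supports. As in [IY], these triples form a quiver $\mathcal D$. An edge $(X,Y,Z)\to(X',Y',Z')$ is a finite $k$-morphism $f:X\to X'$ with
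$$Y\le f^*Y',\qquad Z-Z_{\rm red}\ge f^*(Z'-Z'_{\rm red}),\qquad Z_{\rm red}\ge (f^*Z')_{\rm red}.\tag{1}$$
The last two conditions hold whenever $Z\ge f^*Z'$.

We consider the following representations of $\mathcal D^{\rm op}$ in abelian groups:
$$\begin{aligned}
H_{\rm dR}(X,Y,Z)&=\mathbb H^1\big(X,[\mathcal O_X(-Y)\to\Omega^1_X(Z)]\big)&&(\operatorname{char}k=0),\\
H_\ell(X,Y,Z)&=H^1_{\text{ét}}\big((X\setminus|Z|)_{\bar k},|Y|_{\bar k};\mathbb Z_\ell\big)&&(\ell\ne\operatorname{char}k),\\
H_{\rm B}(X,Y,Z)&=H^1\big((X\setminus|Z|)(\mathbb C),Y(\mathbb C);\mathbb Z\big)&&(k\subset\mathbb C).
\end{aligned}$$

Let $\mathcal M$ be the abelian category of generalized 1-motives with torsion over $k$, defined in §3. In characteristic zero it is the category of Laumon 1-motives with torsion of [BB]. For a subring $\Lambda\subset\mathbb Q$, put $\mathcal M_\Lambda=\mathcal M\otimes\Lambda$. Generalized Jacobians and pull-backs give a representation $\mathrm{LM}:\mathcal D^{\rm op}\to\mathcal M$, recalled in §4.

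Every representation $T$ of a quiver in an abelian category has a universal abelian category $\mathcal A(T)$ [BP]; see also [BCL]. When $T$ takes values in finitely generated $\Lambda$-modules, this is Nori's category.

### Previous results

* Ayoub and Barbieri-Viale [ABV] proved that, for $k\subset\mathbb C$, Deligne 1-motives with torsion form Nori's category of the relative Betti homology of smooth affine curves. This theorem involves neither unipotent nor infinitesimal groups.
* Ivorra and Yamazaki [IY] proved that $\mathcal A(H_{\rm dR})\simeq\mathcal M_{\mathbb Q}$ when $k$ is a **number field**.

To our knowledge these are the best results so far. In [IY, §1.4], other fields and integral coefficients are left as open problems. Finitely generated representations cannot work in those cases [IY, §1.3]. The authors note that the construction of [BCL, BP] is available, but that it lacks the description by comodules on which their proof depends.

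### New results

**Theorem A.** *Let $k$ be any perfect field and $\Lambda$ any subring of $\mathbb Q$, for example $\mathbb Z$. Let $\omega$ be any faithful exact functor from $\mathcal M_\Lambda$ to an abelian category. Then the canonical functor*
$$\mathcal A(\omega\circ\mathrm{LM})\longrightarrow\mathcal M_\Lambda$$
*is an equivalence.*

Applying this to specific realizations gives the following.

**Theorem B.**

1. *For every field $k$ of characteristic zero, $\mathcal A(H_{\rm dR})$ is equivalent to the category $\mathcal M_{\mathbb Q}$ of Laumon 1-isomotives.*
2. *For every field $k$ of characteristic zero, $\mathcal A(H_{\rm dR}\oplus\prod_\ell H_\ell)$ is equivalent to the category $\mathcal M$ of Laumon 1-motives with torsion. If $k\subset\mathbb C$, so is $\mathcal A(H_{\rm dR}\oplus H_{\rm B})$.*
3. *For $k$ perfect of characteristic $p>0$ and every $\ell\ne p$, the category $\mathcal A(H_\ell\otimes\mathbb Q)$ is equivalent to the category of Deligne 1-isomotives. In particular it is independent of $\ell$.*
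4. *For $k$ perfect of characteristic $p>0$, let $\Pi([F\to G])$ be the pro-formal group obtained by pulling $F$ back to the universal profinite cover of $G$. Then $\mathcal A(\Pi\circ\mathrm{LM})\simeq\mathcal M$.*

Parts 1 and 2 solve the two problems above. Both summands are needed in part 2, since de Rham cohomology does not detect torsion, and étale or Betti cohomology does not detect $\mathbb G_a$.

The morphisms of $\mathcal A(T)$ are built from the edges of the quiver, so the main issue is fullness. It follows from the next formula.

**Theorem C.** *Let $X,X'$ be connected, and let $\alpha:\mathrm{LM}(X,Y,Z)\to\mathrm{LM}(X',Y',Z')$ be a morphism in $\mathcal M$. Then there exist*

* *a divisor $\tilde Y\ge Y$ disjoint from $Z$,*
* *a finite morphism $\pi:W\to X'$ from a connected smooth proper curve,*
* *a divisor $Z_W\ge\pi^*Z'$ disjoint from $\pi^*Y'$,*
* *finitely many edges $f_i:(W,\pi^*Y',Z_W)\to(X,\tilde Y,Z)$ and integers $n_i$,*

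*such that*
$$\pi^*\circ\alpha\circ\rho=\sum_i n_if_i^*\ :\ \mathrm{LM}(X,\tilde Y,Z)\longrightarrow\mathrm{LM}(W,\pi^*Y',Z_W).\tag{2}$$
*Here $\rho$ is the pull-back along the edge $\mathrm{id}_X:(X,Y,Z)\to(X,\tilde Y,Z)$. It is an epimorphism, and $\pi^*$ is a monomorphism.*

Theorem C extends the classical description of homomorphisms of Jacobians by divisorial correspondences. The plan of showing that curves generate and then lifting subobjects comes from [ABV]. We do not use the main theorem of either [ABV] or [IY].

## 2. Universal categories

We recall the construction of [BP, §1]. For a quiver $Q$ there is an abelian category $\mathrm{Ab}(Q)$ receiving a universal representation of $Q$. Every representation $T$ of $Q$ in an abelian category extends to an exact functor $T^+$ on $\mathrm{Ab}(Q)$, uniquely up to isomorphism. Put
$$\mathcal S(T)=\{\Theta:T^+(\Theta)=0\},\qquad\mathcal A(T)=\mathrm{Ab}(Q)/\mathcal S(T).$$
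Then $T^+$ induces a faithful exact functor on $\mathcal A(T)$. For $\omega$ faithful and exact, we have
$$\mathcal S(\omega\circ T)=\mathcal S(T),\qquad\mathcal S(T\oplus T')=\mathcal S(T)\cap\mathcal S(T').\tag{3}$$

By construction, each object of $\mathrm{Ab}(Q)$ is the cokernel of a map between kernels of finite matrices over the path algebra. It is therefore a subquotient of a finite sum of vertices, and its definition involves only a finite subquiver.

**Lemma 2.1.** *Let $\Phi:\mathcal A\to\mathcal N$ be a faithful exact functor of abelian categories.*

*(a) Let $e:A'\to A$ and $m:B\to B'$ be morphisms such that $\Phi e$ is epi and $\Phi m$ is mono. Let $\alpha:\Phi A\to\Phi B$. If $\Phi m\circ\alpha\circ\Phi e$ lifts to a morphism $A'\to B'$, then $\alpha$ lifts to a morphism $A\to B$.*

*(b) Let $\mathcal P$ be a class of objects of $\mathcal A$ on which $\Phi$ is full. Suppose that every object of $\mathcal A$ is a subquotient of an object of $\mathcal P$, and that every object of $\mathcal N$ is a quotient of an object of $\Phi\mathcal P$. Then $\Phi$ is an equivalence.*

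*Proof.* The functor $\Phi$ reflects zero morphisms, monomorphisms and epimorphisms.

(a) A lift $h$ vanishes on $\ker e$, and its composite with $B'\to\operatorname{coker}m$ is zero. Hence $h=mae$ for some $a:A\to B$, and then $\Phi a=\alpha$.

(b) Let $P\in\mathcal P$. A subobject of $\Phi P$ is the image of a morphism $\Phi P'\to\Phi P$ with $P'\in\mathcal P$. That morphism lifts, so the subobject lifts. This proves essential surjectivity.

Now let $A=B/B'$ with $B'\subset B\subset P$, and let $N\subset\Phi A$. The preimage of $N$ in $\Phi B$ equals $\Phi B''$ for some $B''\subset P$. The image of $B''\cap B$ in $A$ then lifts $N$. So all subobjects lift.

In particular, the graph of any $\alpha:\Phi A_1\to\Phi A_2$ lifts to a subobject $C\subset A_1\oplus A_2$. The projection $C\to A_1$ is an isomorphism, because its image under $\Phi$ is. Thus $C$ is the graph of a lift of $\alpha$. ∎

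## 3. Generalized 1-motives with torsion

All groups are commutative. An algebraic group is a $k$-group scheme of finite type. Since $k$ is perfect, $G^0_{\rm red}$ is a smooth connected subgroup of any algebraic group $G$. An *isogeny* is a surjection with finite kernel between smooth connected algebraic groups.

A *formal group* is a left exact functor from finite $k$-algebras to abelian groups. Cartier duality $F\mapsto F^\vee$ is an anti-equivalence between formal groups and affine group schemes, and each formal group splits as $F^0\times F_{\text{ét}}$ [Dem, Ch. I–II]. Following [Ru], we call $F$ *dual-algebraic* if $F^\vee$ is of finite type. Then $F(\bar k)$ is finitely generated and $(F^0)^\vee$ is unipotent. The restriction of an algebraic group $G$ to finite $k$-algebras is a formal group $\hat G$, and a morphism $F\to G$ means a morphism $F\to\hat G$.

The complexes $[u:F\to G]$ with $F$ dual-algebraic and $G$ algebraic form an abelian category $\mathcal E$, with termwise kernels and cokernels. We write $f=(f_F,f_G)$ for its morphisms and call them *effective*. An *effective motive* is an object of $\mathcal E$ with $G$ smooth and connected.

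For an effective motive $M=[F\to G]$ and an isogeny $G'\to G$, put
$$M_{G'}=[F\times_{\hat G}\hat G'\to G'].$$
The morphisms $M_{G'}\to M$ are the *quasi-isomorphisms*. Equivalently, they are the termwise surjections of effective motives with kernel $[N\xrightarrow{\rm id}N]$, where $N$ is finite.

Quasi-isomorphisms are stable under composition. They are both epi and mono among effective motives, since a smooth connected group has no nonzero map to a finite group. Given $M_1\to M_2$ and an isogeny $G_2'\to G_2$, the isogeny $G_1'=(G_1\times_{G_2}G_2')^0_{\rm red}\to G_1$ yields a lift $(M_1)_{G_1'}\to(M_2)_{G_2'}$. Hence there is a calculus of right fractions.

Let $\mathcal M$ be the localization of the category of effective motives at the quasi-isomorphisms. It is additive, the localization functor is faithful, and
$$\operatorname{Hom}_{\mathcal M}(M_1,M_2)=\varinjlim_{G_1'\to G_1}\operatorname{Hom}_{\mathcal E}\big((M_1)_{G_1'},M_2\big),\tag{4}$$
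where the colimit is filtered. Formula (4) has two immediate consequences.

* **(M1)** An effective morphism $f$ is a monomorphism in $\mathcal M$ if $f_F$ is injective and $\ker f_G$ is finite.
* **(M2)** If $F_2$ has no nonzero finite subgroup, then every morphism $M_1\to M_2$ in $\mathcal M$ is effective.

In characteristic zero this is the definition of [BB, §1.4], where $\mathcal M$ is shown to be abelian following [BRS]. In characteristic $p$ the objects are 1-motives with unipotent part in the sense of [Ru], and the case of semi-abelian $G$ is treated in [Be]. We give a proof for all perfect fields. It uses the following theorem of Brion [Br], due to Serre and Oort for algebraically closed fields.

> For a smooth connected group $G$, let $\varpi_1(G)=\varprojlim\ker(G'\to G)$, the limit over isogenies. Then $\operatorname{Hom}(\varpi_1(G),N)=\operatorname{Ext}^1(G,N)$ naturally in $G$ and in the finite group $N$. Moreover, $\varpi_1$ sends short exact sequences of smooth connected groups to short exact sequences of profinite group schemes.

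**Proposition 3.1.** *The category $\mathcal M$ is abelian. Up to isomorphism, its short exact sequences are exactly the termwise short exact sequences of effective motives.*

*Proof. Step 1: a termwise exact sequence $0\to A\to B\to C\to0$ of effective motives is a kernel–cokernel pair in $\mathcal M$.*

By (4), $A$ is the kernel of $B\to C$. For any quasi-isomorphism $C'\to C$, the termwise fibre product $B\times_CC'$ is an effective motive. It maps to $B$ by a quasi-isomorphism and to $C'$ by a termwise surjection. Hence $B\to C$ is epi in $\mathcal M$.

Suppose a morphism $B\to T$ vanishes on $A$. Represent it by $h:B'\to T$, with $B'\to B$ a quasi-isomorphism. Let $A'\to A$ be the quasi-isomorphism defined by the group $(G_A\times_{G_B}G_{B'})^0_{\rm red}$. Then $A'\subset B'$ termwise, and $h$ vanishes on $A'$. By the snake lemma, $B'/A'\to C$ is a quasi-isomorphism. So $B\to T$ factors through $C$.

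*Step 2: every morphism is isomorphic to an effective morphism $f$ with $\ker f_G$ smooth and connected.*

Start with an effective $f:M_1\to M_2$. Put $K=(\ker f_G)^0_{\rm red}$ and $I=\operatorname{im}f_G$. The isogeny $G_1/K\to I$, with kernel $N$, corresponds to a map $\chi:\varpi_1(I)\to N$. Since $\varpi_1(I)\subset\varpi_1(G_2)$, there is a finite quotient $N_2$ of $\varpi_1(G_2)$ such that $\chi$ factors through the image $N_1$ of $\varpi_1(I)$ in $N_2$.

Let $E_2$ be the corresponding extension of $G_2$ by $N_2$, and $E_1$ that of $I$ by $N_1$. Then $E_1\subset E_2$, and $E_1\to I$ factors through $G_1/K$. Put
$$G_2'=(E_2)^0_{\rm red},\qquad I'=(E_1)^0_{\rm red},\qquad G_1'=G_1\times_{G_1/K}I'.$$
The group $G_1'$ is an extension of $I'$ by $K$, so it is smooth and connected. Both maps $G_i'\to G_i$ are isogenies, and $G_1'\to I'\subset G_2'$ has kernel $K$. Thus $(M_1)_{G_1'}\to(M_2)_{G_2'}$ is as required.

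*Step 3.* For $f$ as in Step 2, the termwise kernel, image and cokernel are effective motives. By Step 1, the termwise kernel and cokernel are the kernel and cokernel in $\mathcal M$, and the termwise image is both the image and the coimage. Both assertions follow. ∎

The category $\mathcal M_\Lambda$ is the Serre quotient of $\mathcal M$ by the objects killed by an integer invertible in $\Lambda$. It is therefore abelian, and $\mathcal M\to\mathcal M_\Lambda$ is exact.

In characteristic zero, $[F\to G]$ is isomorphic in $\mathcal M_{\mathbb Q}$ to $[nF\to G]$, and $nF$ is torsion-free for suitable $n$. By (M2), $\mathcal M_{\mathbb Q}$ is thus the category of Laumon's 1-motives [La] up to isogeny. In characteristic $p$, both $F^0$ and the unipotent part of $G$ are killed by a power of $p$. The same argument then identifies $\mathcal M_{\mathbb Q}$ with the category of Deligne 1-isomotives.

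## 4. The motive of a curve with modulus

### Formal divisors

For a finite $k$-scheme $Z$, let $U_Z$ be the Weil restriction of $\mathbb G_m$ from $Z$ to $k$, and put $\mathbb Z[Z]=U_Z^\vee$. Since $U_Z$ is smooth and connected, $\mathbb Z[Z]$ has no nonzero finite subgroup.

Evaluation at $z\in Z(R)$ defines an element $[z]\in\mathbb Z[Z](R)$. For every formal group $F$, Cartier duality gives
$$\operatorname{Hom}(\mathbb Z[Z],F)=\operatorname{Hom}(F^\vee,U_Z)=F(Z).\tag{5}$$
This bijection evaluates a homomorphism at $[z]$, where $z\in Z(Z)$ is the tautological point.

Let $X$ be a smooth proper curve. For a finite $k$-algebra $R$, let $\mathrm{Div}_X(R)$ be the group of Cartier divisors on $X_R$. Its elements are differences of effective divisors that are finite and flat over $R$. Explicitly,
$$\mathrm{Div}_X(R)=\bigoplus_xR_x((t_x))^\times/R_x[[t_x]]^\times,\qquad R_x=k(x)\otimes R,$$
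where $x$ runs over the closed points and $t_x$ is a uniformizer. Each local class has a unique representative $t_x^n(1+\sum_{i>0}a_it_x^{-i})$, with $n$ locally constant and the $a_i$ nilpotent and almost all zero. Hence $\mathrm{Div}_X$ is a formal group.

The next lemma is a form of Contou-Carrère's local duality [CC].

**Lemma 4.1.** *Sending $[z]$ to the graph of $z$ defines an isomorphism $c:\varinjlim_Z\mathbb Z[Z]\to\mathrm{Div}_X$, where $Z$ runs over the effective divisors of $X$. The transition maps are injective.*

*Proof.* The map $c$ exists by (5). The transition maps are dual to surjections of unit groups.

An effective divisor $D\subset X_R$ that is flat over $R$ lies in $Z_R$ for large $Z$. Define $\nu(D)\in\mathbb Z[Z](R)$ to be the character $h\mapsto N_{D/R}(h|_D)$. This is additive in $D$ and compatible with base change, and it sends the graph of $z$ to $[z]$. So $\nu c=\mathrm{id}$ by (5).

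After a finite faithfully flat extension $R\to R'$, the divisor $D$ becomes a sum of graphs: base change to $D$, split off the diagonal, and repeat. Since $\mathrm{Div}_X(R)\to\mathrm{Div}_X(R')$ is injective, we get $c\nu=\mathrm{id}$. ∎

We regard $\mathbb Z[Z]$ as a subgroup of $\mathrm{Div}_X$. Its elements are supported on $|Z|$.

### The representation LM

Let $\operatorname{Pic}(X,Y)$ be the Picard scheme of line bundles on $X$ trivialized along $Y$ [BLR, Ch. 8]. It is smooth, and there is an exact sequence
$$U_{\pi_0(X)}\to U_Y\to\operatorname{Pic}(X,Y)\to\operatorname{Pic}(X)\to0.\tag{6}$$
Its identity component is the generalized Jacobian $J(X,Y)$. A divisor $D$ disjoint from $Y$ has the class $(\mathcal O(D),1)$. We also write $[x]$ for the class of a point $x$ of $X\setminus|Y|$.

Let $F(X,Z)\subset\mathbb Z[Z]$ be the subgroup of divisors of degree zero on each geometric component. The class map defines
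$$\mathrm{LM}(X,Y,Z)=[F(X,Z)\to J(X,Y)].$$
This construction commutes with extension of $k$ and turns disjoint unions into direct sums.

In characteristic zero it is the motive of [IY, §5]. Indeed, over $\bar k$, the graph of the tautological point of $\operatorname{Spec}\bar k[s]/(s^n)$ has equation
$$t-s=t\exp\Big(-\sum_{0<j<n}s^jt^{-j}/j\Big).$$
Hence $\operatorname{Lie}F(X,Z)=H^0(X,\mathcal O(Z-Z_{\rm red})/\mathcal O)$, as in [IY].

Let $f$ be an edge as in (1). Pull-back gives $f^*:J(X',Y')\to J(X,Y)$ because $Y\le f^*Y'$. We check that pull-back of divisors sends $\mathbb Z[Z']$ into $\mathbb Z[Z]$.

By (5) and the description of $\nu$, the restriction of $f^*$ to $\mathbb Z[Z']$ is dual to the norm $U_{f^*Z'}\to U_{Z'}$. Put $Z_0=f^*(Z'-Z'_{\rm red})+(f^*Z')_{\rm red}$, so that $Z_0\le Z$. It suffices to show that the norm kills the smooth group $\ker(U_{f^*Z'}\to U_{Z_0})$, and this can be checked on $\bar k$-points. Let $v$ be the normalized valuation at a point of multiplicity $m$ in $Z'$. Above this point, an element of the kernel is represented by a function $1+y$, where $y$ has valuation $>m-1$ for every extension of $v$. Therefore $v(N(1+y)-1)>m-1$. As $v$ is integer-valued, the norm is $1$ modulo $Z'$.

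This defines the representation $\mathrm{LM}:\mathcal D^{\rm op}\to\mathcal M$.

**Lemma 4.2.** *Morphisms $\rho$ and $\pi^*$ of the form appearing in Theorem C are, respectively, epimorphisms and monomorphisms in $\mathcal M$.*

*Proof.* The map $\rho_F$ is the identity. By (6), $\rho_G$ is surjective, and its kernel is a quotient of the smooth connected group $\ker(U_{\tilde Y}\to U_Y)$. So $\rho$ is epi by Proposition 3.1.

Since $\pi$ is faithfully flat, $\pi^*$ is injective on $\mathrm{Div}_{X'}$. By (M1), it remains to show that $J(X',Y')\to J(W,\pi^*Y')$ has finite kernel. For this we may assume that $k=\bar k$ and that both curves are connected. The map $\mathcal O(Y')^\times/k^\times\to\mathcal O(\pi^*Y')^\times/k^\times$ is injective. The map on ordinary Jacobians has finite kernel, because $\pi_*\pi^*=\deg\pi$. The claim follows from (6). ∎

## 5. Curves generate

The next proposition is proved up to isogeny, in characteristic zero, in [IY, §5.5]. For the integral statement we must also make a kernel smooth and connected.

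**Proposition 5.1.** *Every object $M=[u:F\to G]$ of $\mathcal M$ is a quotient of a finite sum of motives of connected curves with modulus.*

*Proof.* A *test curve* consists of a smooth connected curve $C$, a finite closed subscheme $Z\subset C$, a morphism $g:C\to G$, and an element $\phi\in F(Z)$ with $u\phi=g|_Z$.

Let $X$ be the smooth completion of $C$. By the Rosenlicht–Serre theorem [Se, Ch. III, Thm. 1; Ch. V, Thm. 2], for a sufficiently large $Y$ supported on $X\setminus C$ there is a unique homomorphism $\operatorname{Pic}(X,Y)\to G$ with $[x]\mapsto g(x)$. By uniqueness, this statement descends from $\bar k$ to $k$. By (5), $\phi$ defines a compatible homomorphism $\mathbb Z[Z]\to F$. So each test curve gives an effective morphism $\mathrm{LM}(X,Y,Z)\to M$.

By Proposition 3.1, it suffices to find finitely many test curves whose sum $[F_0\to J]\to M$ has the following property:

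$(*)$ it is termwise surjective, and $\ker(J\to G)$ is smooth and connected.

Property $(*)$ can be checked over $\bar k$. It persists when a further test curve is added, since the new kernel is an extension of the added generalized Jacobian by the old kernel. A test curve over $\bar k$ descends to a finite extension of $k$ and can then be viewed as a test curve over $k$. Its base change to $\bar k$ is the disjoint union of the original test curve and some conjugates. We may therefore assume $k=\bar k$.

Put $Z_n=\operatorname{Spec}k[t]/(t^n)$. Every morphism $Z_n\to G$ extends to a smooth connected curve containing $Z_n$. To see this, choose an étale chart $V\to\mathbb A^d$ of $G$ near the image, extend $Z_n\to\mathbb A^d$ to $\mathbb A^1$, and take the relevant component of $\mathbb A^1\times_{\mathbb A^d}V$.

*Surjectivity on $F^0$.* The unipotent group $(F^0)^\vee$ embeds in a finite product of groups $\ker(U_{Z_n}\to\mathbb G_m)$. This is clear in characteristic zero. In characteristic $p$ it embeds in a product of truncated Witt groups [DG, V, §1, 2.5], and these are direct factors of such unit groups [Se, Ch. V, no. 16]. Dually, $F^0$ is a quotient of a finite sum of groups $\mathbb Z[Z_n]^0$.

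Each resulting map $\mathbb Z[Z_n]=\mathbb Z\times\mathbb Z[Z_n]^0\to F^0$ corresponds to some $\phi\in F(Z_n)$. Extending $u\phi$ to a curve gives a test curve with $F(X,Z)=\mathbb Z[Z_n]^0$. These test curves cover $F^0$.

*Surjectivity on $F_{\text{ét}}$.* Let $a$ run over a finite set of generators of $F(k)$. Choose $g:C\to G$ and distinct points $c_0,c_1\in C$ with $g(c_0)=0$ and $g(c_1)=u(a)$. One can normalize an irreducible curve through these two points, or take a constant map if $u(a)=0$. Put $Z=c_0+c_1$, $\phi(c_0)=0$ and $\phi(c_1)=a$. Then $[c_1]-[c_0]$ maps to $a$.

*Smoothness.* Add test curves with $Z=\emptyset$ whose tangent vectors at $0$ span $\operatorname{Lie}G$. Then $J\to G$ is surjective on Lie algebras, hence smooth and surjective. Let $K$ be its kernel, which is smooth.

*Connectedness.* We may assume $G\ne0$. The map $G'=J/K^0\to G$ is an étale isogeny. Bertini's theorem [J, Thm. 6.3] says that, for a morphism from an irreducible variety to an affine space with image of dimension at least $2$, the preimage of a general hyperplane is irreducible. Apply it repeatedly over an affine open subset of $G$. This gives a smooth connected locally closed curve $C\subset G$ such that $C\times_GG'$ is connected. After translating, we may assume $0\in C$.

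Add $C$ as a test curve with $Z=\emptyset$, and let $J_C\to G$ be the resulting homomorphism. The finite étale cover $H=G'\times_GJ_C$ of $J_C$ pulls back to $C\times_GG'$ along $x\mapsto[x]-[0]$. Hence $H$ is connected. The kernel of $J\times J_C\to G$ is isomorphic to $J\times_GJ_C$, which is an extension of $H$ by $K^0$. It is smooth and connected, so $(*)$ holds. ∎

## 6. Proof of Theorem C

By (M2), $\alpha=(\alpha_F,\alpha_G)$ is effective. By Lemma 4.2, only the construction and the identity (2) remain. In Steps 1–3 we assume $k=\bar k$.

Choose a closed point $x_0\notin|Y|$, lying in $|Z|$ if $Z\ne0$. Let $z$ be the tautological point of $Z$. Define
$$g:X\setminus|Y|\to J(X',Y'),\quad g(x)=\alpha_G([x]-[x_0]),\qquad\phi=\alpha_F([z]-[x_0]).$$
Thus $\phi$ is a Cartier divisor on $Z\times X'$, supported on $Z\times|Z'|$. Its class is $g|_Z$, because $\alpha$ is a morphism of complexes. If $Z=0$, all statements about $\phi$ are empty.

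Let $S$ be the spectrum of the semilocal ring of $X$ at $|Z|$, or the generic point of $X$ if $Z=0$. In both cases $S$ is the spectrum of a principal ideal domain, and $g$ is defined on $S$.

### Step 1. A correspondence representing both $g$ and $\phi$

We construct a divisor $\Gamma$ on $X\times X'$ with the following properties:

* (i) every component of $\Gamma$ dominates $X$;
* (ii) the support of $\Gamma$ is disjoint from $S\times Y'$;
* (iii) the class of $\Gamma|_{S\times X'}$ in $\operatorname{Pic}(X',Y')(S)$ is $g|_S$;
* (iv) $\Gamma|_{Z\times X'}=\phi$ as Cartier divisors.

The points of $\operatorname{Pic}(X',Y')$ with values in $S$ or in $Z$ are isomorphism classes of line bundles trivialized along $Y'$ [BLR, §8.1]. For $Y'\ne0$ this holds because $Y'$ is a rigidificator. For $Y'=0$ it holds because $X'$ has a rational point and the base is semilocal.

So $g|_S$ is represented by a line bundle $\mathcal L$ on $S\times X'$, of degree zero on the fibres, with a trivializing section $\tau$ on $S\times Y'$. Moreover, we can fix an isomorphism
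$$(\mathcal L,\tau)|_{Z\times X'}\cong(\mathcal O(\phi),1).\tag{7}$$

Choose an effective divisor $E$ on $X'$, disjoint from $Y'$, such that $\phi+Z\times E$ is a relative effective divisor and $\deg E\ge2\operatorname{genus}(X')+\deg Y'$. We write $\mathcal L(E)$ for the twist of $\mathcal L$ by $S\times E$.

Over $Z\times X'$, the bundle $\mathcal L(E)$ has the canonical section with divisor $\phi+Z\times E$. Over $S\times Y'$, it has the section $\tau$. By (7), these sections agree on the scheme-theoretic intersection $Z\times Y'$. They therefore glue to a section over
$$(Z\times X')\cup(S\times Y').$$

The ideal of this union is isomorphic to $\mathcal O(-S\times Y')$, since the ideal of $Z$ in $S$ is principal. The obstruction to extending the glued section thus lies in $H^1(S\times X',\mathcal L(E-Y'))$. This group vanishes, because $S$ is affine and $H^1$ vanishes on each fibre by the degree bound.

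Let $s\in H^0(S\times X',\mathcal L(E))$ be an extension. If $Z=Y'=0$ there is no condition on $s$, and we take any nonzero section. In all cases $s$ is nonzero on every fibre over $S$.

Let $\Gamma$ be the closure in $X\times X'$ of $\operatorname{div}(s)-S\times E$. Property (i) holds because $s$ vanishes on no fibre. Properties (ii) and (iii) hold because $s|_{S\times Y'}=\tau$. Property (iv) holds by the choice of $s|_{Z\times X'}$.

### Step 2. Splitting the correspondence

Each component of $\Gamma$ is either finite over $X'$ or of the form $X\times\{x'\}$. In the second case $x'\notin|Y'|$, by (ii).

Choose a finite normal extension of $k(X')$, possibly inseparable, containing the function fields of the components of the first kind. Let $\pi:W\to X'$ be the corresponding morphism of smooth proper curves.

Let $\Gamma_0$ be a component of the first kind. The scheme $\Gamma_0\times_{X'}W$ is finite and flat over both $\Gamma_0$ and $W$. By normality of the field extension, each of its reduced irreducible components is birational to $W$. Each is therefore the transposed graph of a morphism $W\to X$, which is nonconstant by (i). We obtain
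$$(\mathrm{id}\times\pi)^*\Gamma=\sum_in_i\,(\mathrm{id}\times f_i)^*\Delta_X+X\times B.\tag{8}$$
Here the $f_i:W\to X$ are distinct finite morphisms, the $n_i$ are nonzero integers, and $B$ is a divisor on $W$ disjoint from $\pi^*Y'$.

For every $w\in W$, the point $(f_i(w),\pi(w))$ lies on the support of $\Gamma$. So (ii) gives
$$f_i(|\pi^*Y'|)\cap|Z|=\emptyset.$$
Consequently we can choose $\tilde Y\ge Y$, disjoint from $Z$, with $f_i^*\tilde Y\ge\pi^*Y'$ for all $i$. We can also choose $Z_W\ge\pi^*Z'+\sum_if_i^*Z$ disjoint from $\pi^*Y'$. For any such choices, $\pi$ and the $f_i$ are edges as in the statement.

### Step 3. The identity

Put $\beta=\pi^*\alpha\rho-\sum_in_if_i^*$. We show that both of its components vanish.

Restrict (8) to the generic point $\eta$ of $X$ and take classes. By (iii),
$$\pi^*g(\eta)-\sum_in_if_i^*[\eta]=[B]\quad\text{in }\operatorname{Pic}(W,\pi^*Y')(k(X)).$$
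So the morphism $x\mapsto\pi^*g(x)-\sum_in_if_i^*[x]$ is constant on $X\setminus|\tilde Y|$. It follows that $\beta_G([x]-[x_1])=0$ for all closed points $x,x_1\notin|\tilde Y|$. These classes generate $J(X,\tilde Y)(k)$, and $J(X,\tilde Y)$ is reduced. Hence $\beta_G=0$.

If $Z=0$, then $F(X,Z)=0$. Otherwise, restrict (8) to $Z\times W$. By (iv),
$$\pi^*\phi=\sum_in_if_i^*[z]+B\quad\text{in }\mathrm{Div}_W(Z).$$
The divisor $\phi$ is zero over $x_0$, so $B=-\sum_in_if_i^*[x_0]$. Therefore $\beta_F([z]-[x_0])=0$. Under (5), the element $[z]-[x_0]$ corresponds to the retraction
$$\mathbb Z[Z]\to F(X,Z),\qquad D\mapsto D-\deg(D)[x_0].$$
Hence $\beta_F=0$. This proves (2) when $k=\bar k$.

### Step 4. Descent

Let $k$ be any perfect field. Fix one component $X_1'$ of $X'_{\bar k}$. For each component of $X_{\bar k}$, apply Steps 1–3 to the matrix entry of $\alpha_{\bar k}$ from that component to $X_1'$.

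The freedom in Step 2 lets us use the same $W\to X_1'$ and the same $Z_W$ for all these entries. We can also take $\tilde Y$ Galois-stable, since $Z$ is defined over $k$. Collecting all the $f_i$, we obtain (2) as an identity of morphisms $\mathrm{LM}(X,\tilde Y,Z)_{\bar k}\to\mathrm{LM}(W,\pi^*Y',Z_W)$.

The data $W,\pi,f_i,Z_W$ descend to a finite extension of $k$. Regard the descended curve $W_0$ as a connected $k$-curve. Then $\pi$ and the $f_i$ become edges of $\mathcal D$, and the difference $\beta$ of the two sides of (2) is defined over $k$.

The curve $W$ is one component of $W_0\otimes_k\bar k$, and the projection of $\beta_{\bar k}$ to the corresponding summand is zero. The Galois group permutes the components transitively. So all projections vanish, and $\beta=0$. ∎

## 7. Proofs of Theorems A and B

Write $\mathrm{LM}_\Lambda$ for $\mathrm{LM}$ viewed as a representation in $\mathcal M_\Lambda$.

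### Proof of Theorem A

By (3), $\mathcal A(\omega\circ\mathrm{LM})=\mathcal A(\mathrm{LM}_\Lambda)$. The canonical functor $\Phi:\mathcal A(\mathrm{LM}_\Lambda)\to\mathcal M_\Lambda$ is faithful and exact. Let $\mathcal P$ be the class of finite sums of connected vertices. We check the hypotheses of Lemma 2.1(b).

The inclusions of the components of a curve are edges. They give a morphism from any vertex to an object of $\mathcal P$. This is an isomorphism, because its image under $\Phi$ is. So every object of $\mathcal A(\mathrm{LM}_\Lambda)$ is a subquotient of an object of $\mathcal P$.

Every object of $\mathcal M_\Lambda$ is a quotient of an object of $\Phi\mathcal P$, by Proposition 5.1.

Finally, a morphism in $\mathcal M_\Lambda$ between motives of connected curves has the form $\alpha/n$, with $\alpha$ a morphism of $\mathcal M$ and $n$ invertible in $\Lambda$. Theorem C gives
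$$(n\pi^*)\circ(\alpha/n)\circ\rho=\sum_in_if_i^*.$$
The monomorphism $n\pi^*$, the epimorphism $\rho$ and the right-hand side are integral combinations of edges, so they lift. By Lemma 2.1(a), $\alpha/n$ lifts. Hence $\Phi$ is full on $\mathcal P$, and Lemma 2.1(b) applies. ∎

The proof is unchanged if one adds to $\mathcal D$ any further edges to which $\mathrm{LM}$ extends.

### The $\ell$-adic realization

For $M=[u:F\to G]$ and $n$ invertible in $k$, put, as in [Del, §10.1],
$$T_n(M)=\frac{\{(a,g)\in F(\bar k)\times G(\bar k):u(a)=ng\}}{\{(nb,u(b)):b\in F(\bar k)\}},\qquad T_{\mathbb Z_\ell}(M)=\varprojlim_rT_{\ell^r}(M).$$
The group $T_n(M)$ is $H^{-1}(M(\bar k)\otimes^{L}\mathbb Z/n)$, with $G$ in degree $0$. It is therefore invariant under quasi-isomorphisms.

There are exact sequences of finite groups
$$F(\bar k)[n]\to G(\bar k)[n]\to T_n(M)\to F(\bar k)/n\to0.$$
Passing to the limit gives
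$$0\to\varprojlim_rG(\bar k)[\ell^r]\to T_{\mathbb Z_\ell}(M)\to F(\bar k)\otimes\mathbb Z_\ell\to0.\tag{9}$$
The outer terms are exact on termwise exact sequences of effective motives. By Proposition 3.1, $T_{\mathbb Z_\ell}$ is an exact functor on $\mathcal M$.

For $M=\mathrm{LM}(X,Y,Z)$, an element of $T_n(M)$ is represented by a divisor $D$ supported on $|Z|$ and a pair $(\mathcal L,\tau)$ of degree zero with $(\mathcal L,\tau)^{\otimes n}\cong(\mathcal O(D),1)$. By Kummer theory, these data define a $\mu_n$-torsor on $(X\setminus|Z|)_{\bar k}$ trivialized along $Y$.

Every such torsor arises in this way, by extending its line bundle to one of degree zero on $X_{\bar k}$. The torsor with its trivialization is trivial exactly when $D=nD'$ and $(\mathcal L,\tau)\cong(\mathcal O(D'),1)$. The construction commutes with pull-back. After a choice of roots of unity, we obtain an isomorphism of representations
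$$T_{\mathbb Z_\ell}\circ\mathrm{LM}\cong H_\ell.\tag{10}$$

### Proof of Theorem B

**Part 1.** By Theorem A, it suffices to prove
$$\mathcal S(H_{\rm dR})=\mathcal S(\mathrm{LM}_{\mathbb Q}).\tag{11}$$
The sharp de Rham realization $R_{\rm dR}$ of [BB] is faithful and exact on $\mathcal M_{\mathbb Q}$. For every subfield $k\subset\mathbb C$, there is an isomorphism $R_{\rm dR}\circ\mathrm{LM}\cong H_{\rm dR}$ [IY, §5.4]; this comparison does not assume that $k$ is a number field. So (11) holds for subfields of $\mathbb C$, by (3).

Now let $k$ be any field of characteristic zero. An object $\Theta$ of $\mathrm{Ab}(\mathcal D^{\rm op})$ involves finitely many vertices and edges. These descend to a finitely generated subfield $k_0$, which embeds in $\mathbb C$. So $\Theta$ comes from an object $\Theta_0$ over $k_0$.

Extension of scalars from $k_0$ to $k$ is faithful and exact, both on vector spaces and on isomotives. It commutes with $H_{\rm dR}$ and with $\mathrm{LM}$. Hence $\Theta$ belongs to either side of (11) if and only if $\Theta_0$ belongs to the same side over $k_0$. This proves (11).

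**Part 2.** The functor
$$\mathcal M\to\mathcal M_{\mathbb Q}\times(\text{abelian groups}),\qquad M\mapsto\Big(M,\prod_\ell T_{\mathbb Z_\ell}(M)\Big)$$
is exact. It is also faithful. Indeed, if $M$ vanishes in $\mathcal M_{\mathbb Q}$, then $G=0$ and $F$ is finite étale, and in that case (9) gives $\prod_\ell T_{\mathbb Z_\ell}(M)=F(\bar k)$. By (3), (10) and (11),
$$\mathcal S(\mathrm{LM})=\mathcal S(\mathrm{LM}_{\mathbb Q})\cap\mathcal S\Big(\prod_\ell H_\ell\Big)=\mathcal S\Big(H_{\rm dR}\oplus\prod_\ell H_\ell\Big).$$
Now apply Theorem A with $\Lambda=\mathbb Z$.

For $k\subset\mathbb C$, the comparison theorem gives $\prod_\ell H_\ell\cong H_{\rm B}\otimes\hat{\mathbb Z}$. Since $\hat{\mathbb Z}$ is faithfully flat over $\mathbb Z$, we have $\mathcal S(\prod_\ell H_\ell)=\mathcal S(H_{\rm B})$. This gives the Betti statement.

**Part 3.** By §3, $\mathcal M_{\mathbb Q}$ is the category of Deligne 1-isomotives. By (9), the exact functor $T_{\mathbb Z_\ell}\otimes\mathbb Q$ is nonzero on every nonzero Deligne 1-motive, so it is faithful. Apply Theorem A and (10).

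**Part 4.** The object $\Pi(M)$ is the pro-system $(F\times_{\hat G}\hat G')_{G'\to G}$, indexed by isogenies. It lies in the abelian category of pro-objects of dual-algebraic formal groups. The functor $\Pi$ inverts quasi-isomorphisms, and there is a natural exact sequence
$$0\to\varpi_1(G)\to\Pi(M)\to F\to0.$$
By Brion's theorem and Proposition 3.1, $\Pi$ is exact on $\mathcal M$.

If $G\ne0$, the Frobenius isogeny $G^{(1/p)}\to G$ has nonzero kernel, so $\varpi_1(G)\ne0$. Hence $\Pi(M)=0$ forces $M=0$, and $\Pi$ is faithful. Apply Theorem A with $\Lambda=\mathbb Z$. ∎
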